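\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{An elementary proof of Mikhalkin's congruences\\
for curves on an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ovals of a real algebraic curve of odd bidegree on an ellipsoid obey
Mikhalkin's congruences \cite{M1}, counterparts of the classical congruences
in the 16th Hilbert problem. The proofs known to us \cite{M1,M2} use Marin's
method \cite{Marin}: they apply the Guillou--Marin extension \cite{GM} of
Rokhlin's signature theorem to the quotient of the quadric by the complex
conjugation. We give a proof that needs no topology of 4-manifolds.
Winding numbers define a Gauss sum on the first homology of the curve.
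By the Picard--Lefschetz formula this sum turns through $\pm\pi/4$ when the
Euler characteristic of a half of the ellipsoid changes by $\pm1$.
It remains to look at one curve of each bidegree.
\end{abstract}

\section{Formulation of the result}
We regard the ellipsoid as $\C Q=\C P^1\times\C P^1$ with the conjugation
$c(z,w)=(\bar w,\bar z)$. Its real part $\R Q$ is the sphere $w=\bar z$.
Let $A$ be a nonsingular real curve of bidegree $(d,d)$ on it. The surface
$\C A$ has genus $g=(d-1)^2$. If $\R A$ consists of $l=g+1-k$ ovals, then $A$
is called an (M$-k$)-curve, or an M-curve for $k=0$. It has type I if
$\C A\setminus\R A$ is disconnected, and type II otherwise.

The ovals bound two complementary halves $B_0$, $B_1$ of the sphere, with
$\chi(B_0)+\chi(B_1)=2$ and $\chi(B_j)\equiv l\pmod 2$. For even $l$ we number
the halves so that $4$ divides $\chi(B_0)$.

\begin{theorem}[{Mikhalkin \cite[Theorem 1]{M1}}]\label{main}
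Suppose that $d$ is odd.
\begin{itemize}
\item[a)] Every M-curve satisfies
\[\chi(B_0)\equiv\chi(B_1)\equiv\frac{d^2+1}{2}\pmod 8.\]
\item[b)] Every (M$-1$)-curve satisfies
\[\chi(B_0)\equiv\frac{d^2-1}{2},\qquad
\chi(B_1)\equiv\frac{d^2+3}{2}\pmod 8.\]
\item[c)] Every (M$-2$)-curve with
$\chi(B_0)\equiv\frac{d^2-7}{2}\pmod 8$ has type I.
\item[d)] Every curve of type I satisfies
$\chi(B_0)\equiv\chi(B_1)\equiv1\pmod 4$.
\end{itemize}
\end{theorem}

Besides the elementary topology of surfaces, the proof uses two standard
tools, which are stated where they are needed: the quadratic form given by
winding numbers \cite{J}, and Lefschetz pencils of curves \cite{La}.

\medskip
{\bf\noindent Remark:} The argument of our Gauss sum is a Brown invariant
\cite{Br}, and the final inspection of forms of small rank is the same as in
\cite{Marin,KV,M1}. What is different is the way this invariant is tied to the
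Euler characteristic. Writing the monodromy as a product of two conjugations
is a familiar device of singularity theory \cite{GZ,AC}. Quotients by
conjugation have been followed through degenerations of a curve before, for
another purpose; see \cite{Fi}. The curve of Lemma~\ref{example} is of
Harnack's kind and is written in the manner of Viro's patchworking \cite{V}.

\section{The Gauss sum of a real curve}\label{sum}
From now on $d$ is odd. A real curve is given by a polynomial $F(z,w)$ of
degree at most $d$ in each variable with $F\circ c=\bar F$. Put $P=(1+zw)^d$.
Then $f=F/P$ is a smooth real function on $\R Q$, and we set
$B=\{f\le0\}\subset\R Q$. Call $F$ {\em admissible} if
$f(0,0)>0>f(\infty,\infty)$. Admissible polynomials form an open convex set,
and their curves have nonempty real part lying in $\C^2$. After a M\"obius
transformation of the sphere, any $A$ with $\R A\ne\emptyset$ has an admissible
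equation for which $B$ is a prescribed half.

For $t\in\C$ let $A_t\subset\C Q$ be the curve given by $F^t=F-tP$. Then
$c(A_t)=A_{\bar t}$, and $A_t$ misses $\R Q$ if $\im t>0$. Suppose that
$\im t>0$ and $A_t$ is nonsingular. Denoting partial derivatives by
subscripts, put
\[
u=w-\bar z,\qquad \alpha=\frac{dz}{F^t_w}=-\frac{dw}{F^t_z},\qquad
\omega=u\alpha .
\]
The form $\omega$ has no zeros on $A_t\cap\C^2$. Near a point of $A_t$ with
$z=\infty$ or $w=\infty$ it is a continuous nonvanishing form multiplied by
$z^{2-d}\bar z$ or $w^{3-d}$, respectively. Since $d$ is odd, $\omega$ has even
index at all these points.

On a closed Riemann surface, a continuous $(1,0)$-form that is defined and
nonzero outside finitely many points of even index determines a spin
structure, and so a function $q$ from $H_1(\,\cdot\,;\Z_2)$ to $\Z_2$ such that
\[
q(x+y)=q(x)+q(y)+x\cdot y,\qquad
q([\gamma])=1+\bigl(\text{winding number of }\omega(\gamma')\bigr)
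\]
for every smooth simple closed curve $\gamma$ avoiding those points \cite{J}.
The second formula shows that $q$ is preserved when $A_t$ moves through
nonsingular curves with $\im t>0$.

Now let $F$ be admissible and $\C A=A_0$ nonsingular. We carry $q$ to
$V=H_1(\C A;\Z_2)$ from the nearby curves $A_t$ with $\im t>0$. As $c$ reverses
the orientation of $\C A$, the integral form $x\cdot cy$ is symmetric. Hence
$x\cdot cx\bmod 4$ depends only on $x\bmod 2$, and we may define
\[
\Psi(x)=x\cdot cx+2q(x)\in\Z_4,\qquad G(F)=\sum_{x\in V}i^{\Psi(x)} .
\]
We have
\begin{equation}\label{quad}
\Psi(x+y)=\Psi(x)+\Psi(y)+2b(x,y),\qquad
b(x,y)=x\cdot y+x\cdot cy\in\Z_2 .
\end{equation}
Let $R\subset V$ be the radical of $b$.

\section{Lemmas for Theorem 1}
A {\em doubled arc} is a smooth simple closed curve
$\gamma:\R/2\pi\Z\to\C A\cap\C^2$ with $\gamma(-\theta)=c\gamma(\theta)$.
It meets $\R A$ exactly at $\theta=0,\pi$.

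\begin{lemma}\label{wind}
The form $q$ vanishes on ovals and on doubled arcs.
\end{lemma}
\begin{proof}
Take $t=i\varepsilon$ with small $\varepsilon>0$, and move the given curve
$\gamma$ to a $C^1$-close curve $\gamma_\varepsilon\subset A_t$. We must show
that $\omega(\gamma_\varepsilon')$ has odd winding number.

On $\R A$ we have $F_w=\bar F_z\ne0$. Put $v=uF^t_w$. At the points of $A_t$
near $\R A$, Taylor's formula gives $0=F^t(z,\bar z)+v+O(|v|^2)$, whence
\[\im v=\varepsilon P(z,\bar z)+O(|v|^2)\]
uniformly in $\varepsilon$. Therefore, on the part of $A_t$ lying in a fixed
small neighbourhood of $\R A$,
\begin{equation}\label{ray}
v\ \text{ takes no value in the ray }\ -i\,[0,\infty).
\end{equation}

If $\gamma$ is an oval, write $\omega=v\cdot dz\cdot(F^t_w)^{-2}$. Along
$\gamma_\varepsilon$ the first factor has winding number $0$ by (\ref{ray}).
The second has winding number $\pm1$, because $z\circ\gamma$ is a simple closed
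plane curve. That of the third is even. So the sum is odd.

If $\gamma$ is a doubled arc, put $a(\theta)=\alpha(\gamma'(\theta))\neq0$,
computed at $t=0$. From $c^*\alpha=-\bar\alpha$ we get
$a(-\theta)=\overline{a(\theta)}$. Thus $a(0)$ and $a(\pi)$ are real, and the
winding number of $a$ is even if and only if they have the same sign.

Next, $u\circ c=-u$, so the increments of $\arg u$ along the two halves of
$\gamma$ cancel outside short intervals centred at $0$ and $\pi$. At
$\theta=0,\pi$ we have $w'=-\overline{z'}$ and $z'=aF_w$, so that $v=0$ and
$v'=-2a|F_w|^2$. On each short interval, then, $v$ goes from an almost positive
real direction to an almost negative one if $a>0$, and the other way if $a<0$.
By (\ref{ray}), the corresponding increment of $\arg v$ along
$\gamma_\varepsilon$ is close to $\pi\sgn a$, and so is that of $\arg u$. Hence
$u$ has winding number $\frac12(\sgn a(0)+\sgn a(\pi))$ along
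$\gamma_\varepsilon$. This is odd if and only if the signs agree. The winding
numbers of $a$ and $u$ therefore have an odd sum.
\end{proof}

\begin{lemma}\label{rad}
The function $\Psi$ descends to $V/R$, and $\dim V/R=k$. All values of $\Psi$
are even if and only if $A$ has type I.
\end{lemma}
\begin{proof}
The surface $\Sigma=\C A/c$ has $l\geq1$ boundary circles and Euler
characteristic $1-g$, so it is a disk with $g$ bands. The projection
$\pi_*:V\to H_1(\Sigma;\Z_2)$ is onto, since loops based on $\partial\Sigma$
lift to loops. So its kernel has dimension $g$. Arcs cutting the bands lift to
$g$ disjoint doubled arcs. These lie in the kernel and are independent, their
complement being connected. Thus they span the kernel.

Counting intersection points gives $b(x,y)=\pi_*x\cdot\pi_*y$. The radical of
the intersection form of $\Sigma$ is spanned by the boundary circles and has
dimension $l-1$. Hence $\dim V/R=g-(l-1)=k$, and $R$ is spanned by ovals and
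doubled arcs. Each of these classes $r$ has $cr=\pm r$ over $\Z$, so
$\Psi(r)=2q(r)=0$ by Lemma~\ref{wind}, and $\Psi(x+r)=\Psi(x)$ by (\ref{quad}).

Finally, $\Psi(x)\equiv\pi_*x\cdot\pi_*x\pmod 2$. This vanishes for all $x$ if
and only if $\Sigma$ is orientable, that is, if and only if the orientation
covering $\C A\setminus\R A$ of its interior is disconnected.
\end{proof}

\begin{lemma}\label{wall}
Up to a positive factor, the number $G(F)\,e^{-\pi i\chi(B)/4}$ is the same
for all admissible $F$ defining nonsingular curves.
\end{lemma}
\begin{proof}
Both $G$ and $\chi(B)$ are locally constant off the discriminant. After a small
perturbation, two admissible polynomials span a Lefschetz pencil \cite{La}.
The segment between them then contains finitely many singular curves, each with
just one singular point, a node. The node is real because it is unique. Let
$F$ define such a curve. The discriminant is smooth at $F$, and it is
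transversal to the direction $P$, since $P\ne0$ at the node. So it is enough to
compare $A_{-\eta}$ and $A_\eta$ for small $\eta>0$. We mark the objects
belonging to them by $-$ and $+$.

By the Morse lemma, $f=\pm\xi_1^2\pm\xi_2^2$ in holomorphic coordinates at the
node in which $c$ is the usual conjugation. Let $\sigma$ be the product of the
two signs. Passing an extremum adds a disk and passing a saddle adds a band,
so
\[\chi(B_+)=\chi(B_-)+\sigma .\]
The vanishing cycle $\delta\subset A_{-\eta}$ is the circle on which the
coordinates with sign $-$ are real and those with sign $+$ are purely
imaginary. Hence $c_-\delta=\sigma\delta$.

Identify the homology of the two curves along the upper half of the circle
$|t|=\eta$. This identifies $q_-$ with $q_+$. Since $c$ exchanges the upper and
lower halves, $c_+=Tc_-$, where $T$ is the counterclockwise monodromy. The
Picard--Lefschetz formula \cite{La} says that $Tx=x-(x\cdot\delta)\delta$.
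As $c_-x\cdot\delta=-x\cdot c_-\delta=-\sigma\,x\cdot\delta$, we obtain
\begin{equation}\label{jump}
\Psi_+(x)=\Psi_-(x)+\sigma\,(x\cdot\delta)^2 .
\end{equation}

The parity of $l$ changes with that of $\chi(B)$, so $\dim R_+\ne\dim R_-$ by
Lemma~\ref{rad}. Suppose that $R_-$ is the larger. Some $r\in R_-$ has
$r\cdot\delta$ odd: otherwise the equality
$b_+(x,y)=b_-(x,y)+(x\cdot\delta)(y\cdot\delta)$ would give $R_-\subset R_+$.
Translation by $r$ preserves $\Psi_-$ and changes the parity of $x\cdot\delta$.
So each parity contributes one half of $G_-$, and (\ref{jump}) gives
$G_+=\frac12(1+i^{\sigma})G_-$. If $R_+$ is the larger, the same argument gives
$G_-=\frac12(1+i^{-\sigma})G_+$. In both cases $G_+$ is a positive multiple of
$e^{\pi i\sigma/4}G_-$.
\end{proof}

\begin{lemma}\label{example}
Some admissible $F$ defines an M-curve with $\chi(B)=\frac{d^2+1}{2}$.
\end{lemma}
\begin{proof}
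The functions $(x_1,x_2,h)=(z+w,\ i(w-z),\ 1-zw)/(1+zw)$ identify $\R Q$ with
the unit sphere, and any real polynomial of degree at most $d$ in them has the
form $F/P$. Choose disjoint closed arcs $I_1,\dots,I_{d-1}$ of the equator
$h=0$, and $j$ disjoint closed subarcs inside $I_j$. Let $p_j(x_1,x_2)$ be the
product of the equations of their $j$ chords, with the sign chosen so that on
the equator $p_j$ is negative inside the subarcs and positive outside them.
Put $p_0=p_d=1$ and, for small $\tau>0$,
\[f=\sum_{j=0}^{d}\tau^{j(j+1)}h^{d-j}\,p_j .\]
At the poles $h=\pm1$ this has the sign of $h$, so $F$ is admissible.

The coefficients of $p_{j+1}$ and $p_j$ have ratio $\tau^{2j+2}/h$. So, as
$\tau\to0$, the $j$-th coefficient dominates on the parallels
$|h|=\tau^{2j+1}$. In the two belts $\tau^{2j+3}\le|h|\le\tau^{2j-1}$, where
$0<j<d$, all coefficients except those numbered $j-1,j,j+1$ are negligible
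compared with the largest one. These belts tend to the equator.

Over $I_j$ the terms $j-1$ and $j+1$ have a common sign, namely $+$ in the
northern belt and $(-1)^j$ in the southern one. The term $j$ has the opposite
sign over the $j$ subarcs in the north, and over the $j-1$ gaps between them in
the south. Enlarge each of these intervals slightly and take the part of the
corresponding belt lying over it. We get $\sum_{j=1}^{d-1}(2j-1)=g$ disjoint
rectangles. On the boundary of each, $f$ has the common sign, and at some
interior point it has the opposite sign. This survives a small perturbation
making the curve nonsingular.

Each rectangle contains an oval. One more oval crosses a meridian that joins
the poles and misses the rectangles. There are no others, since $k\ge0$ by
Lemma~\ref{rad}. Thus $B$ is obtained from a disk bounded by the last oval by
adding a disk for every rectangle with positive boundary and removing one for
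every rectangle with negative boundary:
\[
\chi(B)=1+\sum_{j=1}^{d-1}\bigl(j+(-1)^j(j-1)\bigr)
=1+\frac{d(d-1)}2+\frac{d-1}2=\frac{d^2+1}2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem 1}
A curve without real points has type II, and it has $k\le2$ only for $d=1$.
In that case b) holds with $B_0=\emptyset$ and $B_1=\R Q$.

So let $\R A\ne\emptyset$, let $B$ be either half, choose an admissible
equation for it, and put $\nu=\chi(B)-\frac{d^2+1}2$. For an M-curve
Lemma~\ref{rad} gives $\Psi=0$, so $G>0$. Comparing $A$ with the curve of
Lemma~\ref{example} by means of Lemma~\ref{wall}, we find that
\[
\sum_{x\in V/R}i^{\Psi(x)}=\frac{G(F)}{|R|}
\quad\text{is a positive multiple of}\quad e^{\pi i\nu/4}.
\]
Here $b$ is nondegenerate on the $k$-dimensional space $V/R$, and
$\Psi(x)\equiv b(x,x)\pmod 2$. Note also that $\frac{d^2+1}2\equiv1\pmod4$.
\begin{itemize}
\item[a)] For $k=0$ the sum is $1$, so $\nu\equiv0\pmod8$.
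\item[b)] For $k=1$ the sum is $1\pm i$, so $\nu\equiv\pm1\pmod8$. As $l$ is
even, $\chi(B_0)\equiv0$ and $\chi(B_1)\equiv2\pmod4$. So the sign is $-$ for
$B_0$ and $+$ for $B_1$.
\item[c)] If $k=2$ and $A$ has type II, some $x$ has $b(x,x)=1$. Splitting it
off, we see that the sum is a product of two factors $1\pm i$. It is not a
negative real number, so $\nu\not\equiv4\pmod8$.
\item[d)] If $A$ has type I, the sum is real, so $\nu\equiv0\pmod4$.\qed
\end{itemize}

\section{Low bidegrees and even bidegrees}
For $d=3$ and $d=5$ the curves of Lemma~\ref{example} have real schemes
$\langle5\rangle$ and $14\sqcup1\langle2\rangle$, in agreement with the lists
in \cite{M1}. For the classification in bidegree $(5,5)$, which relies on
Theorem~\ref{main}, see \cite{Man}.

For even $d$ the form $\omega$ of Section~\ref{sum} in general has odd indices
at infinity and does not define $q$. The separate, conditional congruences for
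even $d$ in \cite[Theorem 2]{M1} are not treated here. Our proof deforms the
equation of the curve, so it concerns algebraic curves, as Theorem~\ref{main}
does; the four-dimensional method applies to flexible curves as well \cite{M2}.

\end{document}
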